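# Exact self-localized state and solitons of a light impurity in an interacting Bose gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a repulsive impurity in an interacting Bose gas at any nonzero temperature, starting from the many-body Hamiltonian in the thermodynamic limit. For a light impurity we prove that the free energy, the one-body density matrix and the deformation of the gas follow from one nonlinear functional, whose only input is the exact pressure. Neither condensation nor weak boson interactions are assumed. The self-trapping threshold is then obtained from the equation of state. In a dilute three-dimensional gas the critical coupling scales as the condensate fraction to the power $-1/5$. In one dimension the soliton is found by quadrature. For every boson repulsion it undergoes a first-order transition at low temperature, which is absent at high temperature. Heating can make the impurity more localized.

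## I. Introduction

An impurity can become trapped in the deformation that it creates in a Bose-Einstein condensate (BEC). Product wave functions predict this effect above a critical coupling in two and three dimensions, and at any coupling in one [1–3]. At strong repulsion they predict an empty bubble [4].

Temperature has been included through Feynman's variational method [5] and, by Boudjemâa [6], through time-dependent Hartree-Fock-Bogoliubov (TDHFB) theory. Reference [6] found that a trapped impurity becomes less localized on heating. It also found that condensate fluctuations hardly affect the onset of self-trapping in one dimension. Both conclusions rest on a Gaussian state with no impurity-boson correlations.

Later work showed that these correlations can suppress [7] or remove [8] the self-localization predicted at zero temperature. Rigorous derivations have produced the linear Bogoliubov-Fröhlich model, in mean-field or Gross-Pitaevskii scalings [9]. To our knowledge, no finite-temperature self-trapping theory has been derived from the Hamiltonian of an interacting quantum gas.

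We give such a derivation for a light impurity. The functional that emerges has a long history as an approximation for electrons in fluids [10], and its Thomas-Fermi version has been used for Fermi polarons [11]. It was derived for static, independent scatterers by Merkl and Wüthrich [12]. That the order of the transition depends on dimension is also known from approximate theories [3,11,13]. Our contribution is to prove that the functional is asymptotically exact for an interacting quantum gas, at every temperature and boson coupling, and to obtain the results of Secs. IV and V from it.

Section II states the main theorem and Sec. III proves it. Section IV treats the threshold, Sec. V the one-dimensional solitons, and Sec. VI concludes.

## II. The self-trapping functional

We set $\hbar=k_B=1$ and $\beta=1/T$, and fix units of length and energy. On a torus $\Lambda$ of side $L$ in dimension $d\le3$, the grand-canonical Hamiltonian is

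$$H=H_B+\frac{\hat k^2}{2M}+g\sum_j u(X-x_j),\qquad H_B=\sum_j\Big(-\frac{\Delta_j}{2m}-\mu\Big)+\sum_{i<j}v(x_i-x_j).\tag{1}$$

Here $X$ and $\hat k$ are the position and momentum of the impurity. The potential $v\ge0$ is radial, has finite range and exceeds a positive constant near the origin. Hard cores are allowed. The function $u\ge0$ is bounded, with compact support and unit integral. For $d=1$ we also allow $u=\delta$ and $v=g_B\delta$ with $0<g_B\le\infty$, which includes the homogeneous quasi-1D Hamiltonian of Ref. [6].

The pressure $p(\mu)$ of the pure gas, defined with Dirichlet cubes, exists for all $\mu$ [14]. It is positive, increasing and convex, and vanishes as $\mu\to-\infty$. Let $n(\mu)$ be its left derivative. We write $n$ and $P$ for the ambient density and pressure, and define

$$W(s)=p(\mu)-p(\mu-s),\qquad Q(s)=ns-W(s).$$

For $s\ge0$ we have $0\le Q(s)\le ns$, and $Q(s)=o(s)$ as $s\to0$. The impurity free energy $F$ is given by

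$$e^{-\beta F}=\frac{\operatorname{Tr}e^{-\beta H}}{\operatorname{Tr}e^{-\beta H_B}\;\operatorname{tr}e^{-\beta\hat k^2/2M}} .$$

At fixed $M$ and $T>0$, $F$ has no singularity that could mark a threshold, as is familiar for other polarons [15]. Indeed, the Feynman-Kac formula gives $e^{-\beta F}=\mathbb E\,e^{-gS}$ with $S\ge0$. This is analytic and bounded by one for $\operatorname{Re}g>0$. For real $g$, Jensen's inequality bounds it below by $e^{-\beta gn_L}$, where the mean density $n_L$ is bounded in $L$. By Montel's theorem, every infinite-volume limit of $F$ is analytic in $g>0$.

A sharp threshold therefore requires a limit. We keep the gas fixed and put

$$g=\ell^d,\qquad \frac1{2M}=A\ell^{d+2},\qquad\text{so that}\quad A=\frac1{2Mg^{1+2/d}} .\tag{2}$$

The symbol $\operatorname{Lim}$ means $L\to\infty$ followed by $\ell\to\infty$ at fixed $A$. The first limit may be taken as either an upper or a lower limit. The length $\ell$ is large on the scale of the gas, but small compared with the impurity's thermal wavelength, which is of order $\ell^{1+d/2}$.

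For real normalized $\chi\in H^1(\mathbb R^d)$, let $K[\chi]=\int|\nabla\chi|^2$ and

$$\mathcal E[\chi]=AK[\chi]+\int W(\chi^2),\qquad e(A)=\inf_\chi\mathcal E[\chi],\qquad A_c=\sup_\chi\frac{\int Q(\chi^2)}{K[\chi]} .\tag{3}$$

Spreading $\chi$ shows that $e\le n$, and $e(A)<n$ exactly when $A<A_c$. To probe the Gibbs state we use

$$O=\alpha\cos(\ell a\cdot\hat k)+\frac1g\sum_jw\Big(\frac{x_j-X}{\ell}\Big),\qquad \alpha\in\mathbb R,\quad a\in\mathbb R^d,\quad w\in C_c^\infty .$$

The first term measures the impurity density matrix at distance $\ell a$. The second measures the gas density as seen from the impurity.

**Theorem 1.** *Let $T>0$ and $A>0$, and let $\mu$ be arbitrary.*

*(i) $\operatorname{Lim}F/g=e(A)$.*

*(ii) $\operatorname{Lim}\ell^2\langle\hat k^2\rangle=e'(A)$ wherever this derivative exists.*

*(iii) Suppose $p$ is differentiable at every point of $(-\infty,\mu]$. If $A>A_c$, then $\operatorname{Lim}\langle O\rangle=\alpha+n\int w$. If $A<A_c$, then $\mathcal E$ has minimizers, and every limit point of $\langle O\rangle$ lies between the infimum and the supremum, over the minimizers, of*

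$$O[\chi]=\alpha\int\chi(y)\chi(y+a)\,dy+\int(w*\chi^2)\;n(\mu-\chi^2).\tag{4}$$

For $A>A_c$ the impurity is thus coherent, and the gas undeformed, on the scale $\ell$. For $A<A_c$ the impurity is self-localized in a hole with density profile $n(\mu-\chi^2)$. The static TDHFB equations are replaced by the single equation

$$-A\Delta\chi+n(\mu-\chi^2)\chi=\varepsilon\chi ,$$

in which the thermal cloud and all boson correlations enter through $n(\cdot)$.

## III. Derivation for the gas-impurity system

Constants $C$ never depend on $\ell$ or $L$, and subscripts mark dependences that matter. We write $B_r$ for the centered cube of side $r$.

### A. Response of the gas to a wide potential

For a bounded potential $V$ and a boson state $\Gamma$, let $G_V(\Gamma)$ be the expectation of $H_B+\sum_jV(x_j)$ minus $T$ times the entropy. Let $\Omega_D[V]$ be its minimum over states in a domain $D$, with Dirichlet conditions. The vacuum shows that $\Omega_D\le0$. Put $\Delta\Omega[V]=\Omega_\Lambda[V]-\Omega_\Lambda[0]$.

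**Lemma 1.** *Let $V$ be supported in $B_{R\ell}$.*

*(a) If $V(\ell\,\cdot)$ converges uniformly to a continuous $\varphi$, then $\operatorname{Lim}\ell^{-d}\Delta\Omega[V]=\int W(\varphi)$.*

*(b) If $V\ge-\lambda$ and its support meets $n_V$ unit cells, then $\Delta\Omega[V]\ge-C_R\ell^d-C_\lambda n_V$ for large $\ell$ and $L$. The constant $C_R$ does not depend on $\lambda$.*

*Proof.* Let $r_0$ exceed the range of $v$. For subdomains $D_i\subset D$ at mutual distance at least $r_0$, product states give

$$\Omega_D[V]\le\sum_i\Omega_{D_i}[V].\tag{5}$$

Filling a large cube with copies of $B_r$ then gives $\Omega_{B_r}[-\lambda]\ge-(r+r_0)^dp(\mu+\lambda)$.

For the opposite direction we use localization in Fock space [16]. Take smooth $\theta_i$ with $\sum_i\theta_i^2=1$ that vanish outside $D_i$, and set $U=\sum_i|\nabla\theta_i|^2/2m$. Second quantization of the isometry $\psi\mapsto(\theta_i\psi)_i$ maps $\Gamma$ to a state with marginals $\Gamma_i$ in $D_i$. Their reduced density matrices are those of $\Gamma$, multiplied by $\theta_i$ in each variable.

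The kinetic energies of the $\Gamma_i$ sum to that of $\Gamma$ plus $\int U\rho$, where $\rho$ is the density of $\Gamma$. Their interaction energies sum to at most that of $\Gamma$, because $v\ge0$ and $\sum_i\theta_i^2(x)\theta_i^2(x')\le1$. Entropy is subadditive. Hence

$$G_V(\Gamma)\ge\sum_iG_V(\Gamma_i)-\int U\rho,\qquad \Omega_D[V]\ge\sum_i\Omega_{D_i}[V-U].\tag{6}$$

In particular $\Omega_\Lambda[-\lambda]\ge-C_\lambda L^d$. Equations (5) and (6) also show that the periodic pressure equals $p$.

Now let $\Gamma$ be the Gibbs state on $\Lambda$ with $V\ge-\lambda$, and put $\mathcal N(r)=\int_{B_r}\rho$, with $B_r=\Lambda$ for $r\ge L$. For $r\ge R\ell$ use two functions, with $\theta_1=1$ on $B_r$ and $\theta_1=0$ outside $B_{r+b}$. Then

$$\Omega_{\Lambda\setminus B_r}[0]\ \ge\ \Omega_\Lambda[V]\ \ge\ G_V(\Gamma_1)+\Omega_{\Lambda\setminus B_r}[0]-Cb^{-2}\mathcal N(r+b).\tag{7}$$

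Also $G_V(\Gamma_1)\ge\Omega_{B_{r+b}}[-\lambda-1]+\mathcal N(r)$. Choosing $b=r$ gives

$$\mathcal N(r)\le C_\lambda r^d+Cr^{-2}\mathcal N(2r)\qquad(2r<L).$$

For $2r\ge L$ we have $\mathcal N(r)\le\Omega_\Lambda[V]-\Omega_\Lambda[-\lambda-1]\le C_\lambda r^d$. Taking the supremum of $\mathcal N(r)/r^d$ over $r\ge R\ell$, we find $\mathcal N(r)\le C_\lambda r^d$ for large $\ell$, uniformly in $L$.

Next choose $r=R\ell$ and $b=\sqrt\ell$. Equations (5) and (7) give

$$\Omega_{B_{r+b}}[V]-o(\ell^d)\le\Omega_\Lambda[V]-\Omega_{\Lambda\setminus B_r}[0]\le\Omega_{B_{r-2r_0}}[V],\tag{8}$$

with an error uniform in $V\ge-\lambda$. Subtracting the same bounds for $V=0$ removes the exterior term.

For (a), divide each cube in Eq. (8) into a fixed number of subcubes. Shrink them by $r_0$ to apply Eq. (5), or enlarge them by $\sqrt\ell$ to apply Eq. (6) with $U=O(1/\ell)$. Replace $V$ in each subcube by its maximum or minimum. After division by $\ell^d$, the bounds tend to upper and lower Riemann sums of $-\int_{B_R}p(\mu-\varphi)$. Refining the division proves (a).

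For (b), Eq. (8) gives $\Delta\Omega[V]\ge\Omega_{B_{r+b}}[V]-o(\ell^d)$. Apply Eq. (6) with cubes of side two. Each contributes at least $-C$, or at least $-C_\lambda$ if it meets the support of $V$. ∎

### B. Fluctuations of the gas

Let $\langle\cdot\rangle_B$ be the thermal average in the pure gas. The next bound combines Davies' exponential weights [17] with majorization of eigenvalues [18].

**Lemma 2.** *For smooth $V$,*

$$\big\langle e^{-\beta\sum_jV(x_j)}\big\rangle_B\le\exp\Big(-\beta\,\Delta\Omega\Big[V-\frac{\beta^2}{8m}|\nabla V|^2\Big]\Big).$$

*Proof.* Fix the particle number and write $\hat V=\sum_jV(x_j)$. For $0\le\tau\le\beta$ and $\sigma=\tau-\beta/2$, put

$$\Pi(\tau)=e^{-\sigma\hat V}e^{-\tau H_B}e^{-\beta\hat V/2}.$$

Then $\Pi(0)=1$, and $\Pi(\beta)$ is positive with trace $\operatorname{Tr}e^{-\beta\hat V}e^{-\beta H_B}$. For $\psi=\Pi(\tau)\psi_0$,

$$\frac{d\|\psi\|^2}{d\tau}=-2\Big\langle\psi,\Big(H_B+\hat V-\frac{\sigma^2}{2m}\sum_j|\nabla V(x_j)|^2\Big)\psi\Big\rangle\le-2\langle\psi,H'\psi\rangle ,$$

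where $H'$ is the operator in parentheses at $\sigma=\beta/2$. Let $E'_1\le E'_2\le\dots$ be its eigenvalues. The same estimate on the $r$-fold antisymmetric tensor power bounds the product of the $r$ largest eigenvalues of $\Pi(\beta)$ by $e^{-\beta(E'_1+\dots+E'_r)}$. Such bounds for all $r$ imply $\operatorname{Tr}\Pi(\beta)\le\operatorname{Tr}e^{-\beta H'}$ [18]. Summing over particle numbers proves the lemma. ∎

We need two consequences. First, Lemmas 1(a) and 2 give, for $\varphi\in C_c^\infty$,

$$\big\langle e^{-\beta\sum_j\varphi(x_j/\ell)}\big\rangle_B\le\exp\Big(-\beta g\Big[\int W(\varphi)-o(1)\Big]\Big).\tag{9}$$

Second, dense clusters are rare. Let $N_c$ count the bosons in the unit cell $c$, and let $Y=\sum_c(N_c-N_0)_+$, summed over the cells meeting $B_{R\ell}$. For each $\lambda>0$ there is an integer $N_0$ such that

$$\langle e^{\beta\lambda Y}\rangle_B\le e^{C_Rg}\tag{10}$$

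for large $\ell$ and $L$, with $C_R$ independent of $\lambda$.

To prove this, note that $Y$ is the maximum of $\sum_{c\in\mathcal S}(N_c-N_0)$ over sets $\mathcal S$ of cells. Given $\mathcal S$, choose a smooth $-\lambda\le V\le0$ that equals $-\lambda$ on $\mathcal S$, vanishes beyond distance one from it, and has $|\nabla V|\le C\lambda$. Lemmas 1(b) and 2 give

$$\big\langle e^{\beta\lambda\sum_{c\in\mathcal S}N_c}\big\rangle_B\le e^{\beta(C_Rg+C_\lambda|\mathcal S|)}.$$

Take $N_0\ge C_\lambda/\lambda$ and sum over the $2^{O(g)}$ sets $\mathcal S$.

### C. Free energy of the impurity

Let $F_O$ be the impurity free energy with $H$ replaced by $H+gO$. We prove that $\operatorname{Lim}F_O/g=e_O(A)$, the infimum of

$$\mathcal E_O[\chi]=\mathcal K_A[\chi]+\int W(\chi^2+w*\chi^2),\qquad\mathcal K_A[\chi]=AK[\chi]+\alpha\int\chi(y)\chi(y+a)\,dy .$$

The case $O=0$ is Theorem 1(i).

*Upper bound.* Take a normalized $\chi\in C_c^\infty$. The torus holds at least $c(L/\ell)^d$ translates of $\ell^{-d/2}\chi(X/\ell)$ with disjoint supports. Peierls' inequality for this orthonormal family gives

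$$F_O\le g\mathcal K_A[\chi]+\Delta\Omega[V]+O(\ln\ell),$$

where $V(\ell\,\cdot)\to\chi^2+w*\chi^2$ uniformly. Lemma 1(a) and the density of $C_c^\infty$ in $H^1$ finish the bound.

*Lower bound: reduction to one eigenvalue.* In the variable $y=X/\ell$ we have $H+gO=H_B+gh$, where

$$h=-A\Delta+\alpha\cos(-ia\cdot\nabla)+\sum_ju(\ell y-x_j)+\frac1g\sum_jw\Big(\frac{x_j}\ell-y\Big).$$

The Golden-Thompson inequality [18] gives

$$\operatorname{Tr}e^{-\beta(H+gO)}\le\operatorname{Tr}e^{-\beta H_B}\,\langle\operatorname{tr}e^{-\beta gh}\rangle_B .$$

Fix a small $\delta>0$. Localize $y$ with a partition $\sum_i\theta_i^2=1$ in $O((L/\ell)^d)$ cubes of side $R$. The Laplacian produces an error $O(R^{-2})$. So does the cosine, since $1-\sum_i\theta_i(y)\theta_i(y+a)=O(R^{-2})$. Choose $R$ so that the total error is at most $\delta$. By the min-max principle, $\operatorname{tr}e^{-\beta gh}$ is at most $e^{\beta g\delta}$ times the sum of the Dirichlet traces in the cubes.

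Let $E$ be the lowest Dirichlet eigenvalue in $B_R$ of $h$, with $A$ replaced by $A-\delta$. The trace in that cube is at most $e^{-\beta gE}\operatorname{tr}e^{\beta g\delta\Delta}$, which is below $e^{-\beta gE}$ for large $g$. Translation invariance of the gas gives

$$e^{-\beta F_O}\le\ell^{C}e^{\beta g\delta}\langle e^{-\beta gE}\rangle_B .\tag{11}$$

Write $\bar e=e_O(A-\delta)$ and $s_*=p(\mu+\|w\|_\infty)/\delta$. Choose $R'$ so that only bosons in $B_{R'\ell}$ affect $E$. Let $N'$ be their number, and define $Y$ with this cube.

*Configurations with clusters.* We always have $gE\ge-|\alpha|g-\|w\|_\infty N'$. Equation (9) therefore gives $\langle e^{-2\beta gE}\rangle_B\le e^{Cg}$. By Eq. (10), the event $Y>\delta g/s_*$ has probability at most $e^{(C-\beta\lambda\delta/s_*)g}$. Neither constant depends on $\lambda$. By the Cauchy-Schwarz inequality, this event contributes at most $e^{-\beta g\bar e}$ to $\langle e^{-\beta gE}\rangle_B$ once $\lambda$ is large. We fix such a $\lambda$, and with it $N_0$.

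*The remaining configurations.* Delete $Y$ bosons from the $u$ term of $h$, leaving at most $N_0$ in each cell. This can only lower $E$. Both potentials in $h$ are now bounded by $CN_0$. For $u=\delta$, it is the total mass of the first potential that is so bounded. Configurations whose lowered eigenvalue is at least $\bar e$ contribute at most $e^{-\beta g\bar e}$.

For all other configurations, the real normalized ground state lies in a fixed bounded subset of $H^1_0(B_R)$. This set is precompact in $L^2$, and in the supremum norm if $d=1$. All terms of the energy except $K$ are uniformly Lipschitz in that norm.

Cover the set by finitely many small balls. For each ball, choose a normalized $C_c^\infty(B_R)$ function that is $H^1$-close to a member of the set with nearly the smallest $K$ in that ball. This gives a finite family $\mathcal F$, independent of $\ell$, $L$ and the configuration. One of its members has energy within $\delta$ of the lowered eigenvalue.

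Choose a smooth $\Theta$ with $\Theta(s)=s$ for $s\le s_*$ and $0\le\Theta(s)\le\min(s,2s_*)$. For $\chi\in\mathcal F$, the expectation of the $u$ term is $g^{-1}\sum\chi^2(x_j/\ell)+O(1/\ell)$, summed over the retained bosons. Replacing $\chi^2$ by $\Theta(\chi^2)$ lowers this sum. Restoring the deleted bosons then adds at most $2s_*Y/g\le2\delta$. With $\varphi_\chi=\Theta(\chi^2)+w*\chi^2$, we obtain

$$E\ge\min_{\chi\in\mathcal F}\Big\{\mathcal K_{A-\delta}[\chi]+\frac1g\sum_j\varphi_\chi(x_j/\ell)\Big\}-3\delta-o(1).$$

The truncation acts on a set of measure at most $1/s_*$, and changes $W$ there by at most $p(\mu+\|w\|_\infty)$. Hence $\mathcal K_{A-\delta}[\chi]+\int W(\varphi_\chi)\ge\bar e-\delta$.

Now apply Eq. (9) to each member of $\mathcal F$, add the three contributions, and use Eq. (11). This gives

$$F_O/g\ge\bar e-5\delta-o(1).$$

The function $e_O(A)$ is finite and concave, hence continuous. Letting $\delta\to0$ completes the proof of (i).

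### D. Correlations

The function $-T\ln\operatorname{Tr}e^{-\beta H}$ is concave in $A$, with derivative $g\ell^2\langle\hat k^2\rangle$. The free impurity trace contributes only $O(1)$ to $\partial_AF$. Derivatives of converging concave functions converge wherever the limit is differentiable, which proves (ii).

For (iii) we first examine minimizing sequences of $\mathcal B=\mathcal E-n=AK-\int Q$.

If $A>A_c$, then $\mathcal B\ge(A-A_c)K$, so $K\to0$. Consequently $\|\chi\|_4\to0$ and $\int\chi(y)\chi(y+a)\,dy\to1$.

If $A<A_c$, we use concentration-compactness [19]. Since $e-n<0$, the integral $\int Q$ stays away from zero, and so does $\|\chi\|_4$. By Lions' lemma, a translated subsequence has a weak limit $\chi\neq0$. Let $\omega=\|\chi\|_2^2$. Using $\chi(\omega^{1/d}y)$ as a normalized trial function gives

$$\mathcal B[\chi]\ge\omega(e-n)+(1-\omega^{2/d})AK[\chi].$$

The Brezis-Lieb lemma splits $\mathcal B$ into the contributions of $\chi$ and of the remainder. The same dilation bounds the latter below by $(1-\omega)(e-n)-o(1)$. Adding the two bounds forces $\omega=1$. The subsequence thus converges in $L^2$ to a minimizer.

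Concavity in $t$ gives $\langle O\rangle\ge(F_{tO}-F)/(tg)$ for $t>0$. By Sec. III C, the right side tends to $(e_{tO}-e)/t$. Choose $\chi_t$ with $\mathcal E_{tO}[\chi_t]\le e_{tO}+t^2$. Since $|\mathcal E_{tO}-\mathcal E|\le Ct$, these functions form a minimizing sequence for $\mathcal E$ as $t\to0$. Moreover,

$$\frac{e_{tO}-e}{t}\ge\alpha\int\chi_t(y)\chi_t(y+a)\,dy+\int(w*\chi_t^2)\int_0^1n\big(\mu-\chi_t^2-xt\,w*\chi_t^2\big)\,dx-t .$$

By hypothesis, $n(\cdot)$ is continuous at every point of $(-\infty,\mu]$. For $A<A_c$, the right side therefore tends along subsequences to $O[\chi]$ for a minimizer $\chi$. For $A>A_c$, the measure of $\{\chi_t^2>\epsilon\}$ tends to zero for each $\epsilon>0$, so the limit is $\alpha+n\int w$. This gives the lower bounds in (iii). Replacing $O$ by $-O$ gives the upper bounds. ∎

## IV. Effects of temperature on the self-trapping threshold

By Theorem 1, the exact threshold is $2Mg^{1+2/d}A_c(T)=1$. Suppose the compressibility $\kappa=n'(\mu)$ exists and is finite and positive. Then $Q(s)\sim\kappa s^2/2$ at small $s$, and $\kappa^*=\sup_s2Q(s)/s^2$ is finite.

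*One dimension.* For a profile of large width $R$ we have $K\propto R^{-2}$, while $\int Q\propto R^{-1}$. Hence $A_c=\infty$. The absence of a threshold found in Refs. [3,6] thus holds in the limit (2) at every temperature.

*Two dimensions.* The sharp inequality $\int\chi^4\le2K/N_T$ holds, where $N_T\simeq11.70$ is the Townes norm [20]. Using it for the upper bound, and a widely spread optimizer for the lower bound, gives

$$\kappa/N_T\le A_c\le\kappa^*/N_T .$$

If $n(\cdot)$ is convex below $\mu$, then $\kappa^*=\kappa$. The threshold is then exactly $Mg^2\kappa(T)=N_T/2$.

*Three dimensions.* The Gagliardo-Nirenberg inequality gives $\int Q\le\min(n,\,C\kappa^*K^{3/2})$, so $A_c$ is finite. Every minimizer with $A<A_c$ has $AK<\int Q$, and hence $K\ge(A/C\kappa^*)^2$. The slope of $e$ therefore jumps to zero at $A_c$, and the transition is of first order.

For a dilute three-dimensional gas the temperature dependence is explicit. Let $v$ be a smooth potential scaled to have scattering length $a_B$, and put $g_B=4\pi a_B/m$. Seiringer and Yin [21] proved that, as $a_B\to0$ at fixed $\rho$ and $T$, the free energy density is

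$$f(\rho)=f_0(\rho)+\frac{g_B}2\big[2\rho^2-(\rho-\rho_c)_+^2\big]+o(g_B).$$

Here $\rho_c$ is the critical density of the ideal gas. The ideal free energy $f_0$ is constant for $\rho\ge\rho_c$ and strictly larger below it.

Let $n>\rho_c$, and put $n_0=n-\rho_c=n[1-(T/T_c)^{3/2}]$. Legendre duality gives

$$Q(s)=\max_\rho\big\{(n-\rho)s-[f(\rho)-f(n)-\mu(\rho-n)]\big\}.$$

After division by $g_B$, the convex function in square brackets tends to $(\rho-n)^2/2$ for $\rho\ge\rho_c$, and to $+\infty$ for $\rho<\rho_c$. Therefore

$$\frac{Q(g_Bn_0s)}{g_Bn_0^2}\to Q_*(s)=\begin{cases}s^2/2,&s\le1,\\ s-1/2,&s\ge1.\end{cases}$$

The convergence also holds locally uniformly after division by $s$, because $Q(s)/s$ is monotone and vanishes at zero. Large values of $s$ are controlled by $Q\le ns$ and the Sobolev bound $\int_{\chi^2>s}\chi^2\le CK^3/s^2$. Rescaling lengths by $(g_Bn_0)^{-1/3}$, with $\tilde A=Ag_B^{2/3}n_0^{-1/3}$ fixed, we obtain

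$$\frac{e-n}{n_0}\to\inf_\chi\Big\{\tilde AK-\int Q_*(\chi^2)\Big\}.$$

This is negative exactly when $\tilde A$ is below the pure number $A_*=\sup_\chi\int Q_*(\chi^2)/K$. To leading order in the dilution, binding therefore begins at

$$g_c(T)=\frac{g_B^{2/5}}{(2A_*M)^{3/5}\,n^{1/5}}\Big[1-\Big(\frac T{T_c}\Big)^{3/2}\Big]^{-1/5}.\tag{12}$$

The thermal cloud raises the threshold because, on this energy scale, the impurity can expel only the condensed part of the gas.

## V. Solitons in the one-dimensional mixture

Let $v=g_B\delta$. The pressure is then given by the Yang-Yang equation. For $T>0$ it is smooth in $\mu$, with $\kappa(\mu)=p''(\mu)>0$ [22]. The function $q(s)=Q(s)/s$ increases from $0$ to $n$, and

$$q'(s)=\int_0^1x\,\kappa(\mu-xs)\,dx .\tag{13}$$

For $0\le\nu<n$ define

$$J(\nu)=2\int_0^\infty[\nu-q(s)]_+^{1/2}\,ds .$$

**Theorem 2.** *Fix $n>0$ and $0<g_B\le\infty$.*

*(i) $e(A)=n+\min_\nu[\sqrt A\,J(\nu)-\nu]$. Up to sign and translation, the minimizers of $\mathcal E$ are the even decaying solutions of*

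$$A\chi'^2=\chi^2[\nu-q(\chi^2)],\tag{14}$$

*with $\nu$ a minimizing value. They have $K=J(\nu)/(2\sqrt A)$.*

*(ii) At every sufficiently low $T>0$ there is an $A_1$ at which two solitons with different $K$ coexist. Thus $e$ has a kink, and the limit of $\ell^2\langle\hat k^2\rangle$ jumps at $A_1$.*

*(iii) If $n\sqrt{2\pi/mT}$ is below a universal constant, the soliton is unique for every $A$ and $e$ is continuously differentiable.*

*Proof.* (i) Given $\chi$, put $\nu=q(\max\chi^2)$. Then

$$\mathcal E-n=\int\big\{A\chi'^2+\chi^2[\nu-q(\chi^2)]\big\}-\nu\ \ge\ \sqrt A\int|(\chi^2)'|\sqrt{\nu-q(\chi^2)}-\nu\ \ge\ \sqrt AJ(\nu)-\nu .$$

Equality holds exactly for single-humped solutions of Eq. (14). Since $q\sim\kappa s/2$ at small $s$ and $W\to P$ at large $s$,

$$J\sim\frac{8\nu^{3/2}}{3\kappa}\quad(\nu\to0),\qquad J\sim\frac{\pi P}{\sqrt{n-\nu}}\quad(\nu\to n).\tag{15}$$

The minimum over $\nu$ is therefore interior, and satisfies $\sqrt AJ'(\nu)=1$. The solution of Eq. (14) with no flat top has

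$$\int\chi^2=\sqrt A\int_{q(s)<\nu}\frac{ds}{\sqrt{\nu-q(s)}}=\sqrt AJ'(\nu)=1 .$$

It is thus normalized and attains the bound. A flat top would violate the normalization. The two terms in braces are equal, which gives $K$.

(ii) Write $\sigma(q)=ds/dq$, so that

$$J'(\nu)=\int_0^\nu\sigma(\nu-x)\,x^{-1/2}dx .\tag{16}$$

Consider first the zero-temperature equation of state [23]. There $\kappa(\mu')$ is smooth and positive for $\mu'>0$. At low density the gas fermionizes for every $g_B$, so $\kappa(\mu')\sim\pi^{-1}(m/2\mu')^{1/2}$ as $\mu'\downarrow0$.

By Eq. (13), $q'$ lies between positive constants on $[0,\mu]$. The second derivative $q''=[\kappa(\mu-s)-2q']/s$ is bounded near $s=0$, but diverges like $(\mu-s)^{-1/2}$ as $s\uparrow\mu$. With $\nu_1=q(\mu)$, it follows that

$$\sigma'(q)=-q''/q'^3\le C-c(\nu_1-q)^{-1/2}$$

for some $c>0$. Hence, as $\nu\uparrow\nu_1$,

$$J''(\nu)=\frac{\sigma(0)}{\sqrt\nu}+\int_0^\nu\frac{\sigma'(q)\,dq}{\sqrt{\nu-q}}\le C-c\ln\frac1{\nu_1-\nu}\to-\infty .$$

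So $J$ is not convex at $T=0$.

As $T\to0$ at fixed $n$, the pressure and the chemical potential converge to their ground-state values. Then $J$ converges pointwise, by dominated convergence. A strict violation of convexity at three points therefore persists for small $T>0$.

By Eq. (15), some line then touches the graph of $J$ from below at two points. Its slope is positive because $J$ is strictly increasing, and we call this slope $A_1^{-1/2}$. Both points minimize $\sqrt{A_1}J-\nu$, and they give different values of $K$. Each value is the slope of a supporting line of the concave function $e$ at $A_1$. This proves the kink, and Theorem 1(ii) gives the jump.

(iii) With fugacity $z=e^{\beta\mu}$, the Yang-Yang equations read

$$\eta=z\,e^{-k^2/2mT}\exp[\mathcal L*\ln(1+\eta)],\qquad p=\frac T{2\pi}\int\ln(1+\eta)\,dk .$$

The kernel $\mathcal L$ is a Lorentzian of unit integral, and is absent for $g_B=\infty$. For complex $|z|\le1/10$, the first equation is a contraction in the supremum norm on the set $|\eta|\le2|z|e^{-k^2/2mT}$. Therefore

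$$p=T\sqrt{mT/2\pi}\,[z+O(z^2)],$$

with an analytic remainder bounded uniformly in $T$ and $g_B$. Cauchy's estimates give $(z\partial_z)^3p>0$ for $z$ below a universal constant. This covers the stated range of densities.

In that range $\kappa$ is increasing on $(-\infty,\mu]$. Equation (13) shows that $\sigma$ is increasing, and Eq. (16) then shows that $J$ is strictly convex. The minimizing $\nu$ is unique and depends continuously on $A$, and $e'=K$. ∎

Equation (14) describes a bright impurity soliton inside a density dip of the gas. The loss of convexity in (ii) arises when $\chi^2(0)$ approaches $\mu$, that is, when the impurity is about to empty its core. The Gross-Pitaevskii equation of state has a nondecreasing $\kappa$, so the argument in (iii) shows that it misses this transition entirely.

Equation (15) also gives the momentum spread at the two ends of the coupling range. Taking these limits after the limit (2), we find

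$$\langle\hat k^2\rangle\simeq\frac{M^2g^4\kappa^2}{12}\quad(A\to\infty),\qquad\langle\hat k^2\rangle\simeq(\pi MP)^{2/3}\quad(A\to0).\tag{17}$$

The first case is a wide soliton, $\chi\propto\operatorname{sech}(Mg^2\kappa X/2)$. The second is an empty bubble.

At fixed density, the wide soliton therefore narrows whenever $\kappa$ grows. The known low-temperature expansion [24] is

$$\kappa^{-1}(T)\simeq\kappa^{-1}(0)-\frac{\pi T^2}6\,\partial_n^2\Big(\frac1{c_s}\Big),$$

where $c_s$ is the ground-state sound velocity. For $g_B=\infty$ this is the Sommerfeld result

$$\kappa(T)\simeq\kappa(0)\Big[1+\frac{\pi^2T^2}{12T_F^2}\Big],\qquad T_F=\frac{\pi^2n^2}{2m}.$$

For weak repulsion, $c_s\simeq\sqrt{g_Bn/m}$ and the correction to $\kappa^{-1}$ is $-\pi T^2/(8n^2c_s)$. In both regimes heating first makes the impurity *more* localized. The soliton spreads at high temperature, where $\kappa\simeq n/T$.

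The bubble behaves differently. Since $P\simeq nT$ at high temperature, heating compresses it for every $g_B$. Thermal delocalization, reported in Ref. [6] for a trapped heavy impurity, is thus not a general property of the self-localized state.

## VI. Conclusion

We have derived the finite-temperature self-localized state of a light impurity from the many-body Hamiltonian, without a Gaussian ansatz or a linearized deformation. The exact pressure determines its free energy, density matrix, surrounding hole and threshold. The consequences include the law (12), a first-order soliton transition in the cold one-dimensional gas, and localization that increases on heating.

These results concern a repulsive impurity in a homogeneous gas, at leading order in the limit (2). They do not cover heavy impurities, such as the Rb-Na example of Ref. [6], or the crossover in which the binding energy is comparable to $T$. At fixed mass the transitions are rounded, as shown in Sec. II. The width of this rounding remains to be determined.
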